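# A direct proof of the Kechris–Pestov–Todorčević correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kechris, Pestov and Todorčević proved that the automorphism group of the limit of a Fraïssé order class is extremely amenable if and only if the class has the Ramsey property. We prove each implication in one paragraph, starting from the definitions. The main point is that a flow without fixed points has a finite open cover which is itself a counterexample to the Ramsey property. No real-valued functions, uniformities, ultrafilters, minimal subflows or compactifications of the group are needed. We also give a short, complete proof of their description of universal minimal flows.

## 1. The theorems

### Conventions

A *Fraïssé structure* is a countably infinite structure $F$, in a countable signature, with two properties:

- it is *locally finite*: finite sets generate finite substructures;
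- it is *ultrahomogeneous*: isomorphisms between finite substructures extend to automorphisms.

Its *age* is the class of finite structures that embed in it. By Fraïssé's theorem [Ho, Ch. 7], the Fraïssé classes are exactly these ages, and each determines its *limit* $F$ up to isomorphism. In an *order class*, a distinguished symbol $<$ is always interpreted as a linear order.

The letters $A,B,C$ denote finite substructures of $F$, and $[k]=\{1,\dots,k\}$. The group $G=\operatorname{Aut}(F)$ has the topology in which the pointwise stabilizers $G_A$ form a neighbourhood base at $1$. Ultrahomogeneity says that
$$\operatorname{Emb}(A,F)=\{g|_A : g\in G\}.$$

The age of $F$ is *Ramsey* if for all $A\subseteq B$ and $k\ge1$ there is $C$ such that every colouring $c:\operatorname{Emb}(A,C)\to[k]$ is constant on $f\circ\operatorname{Emb}(A,B)$ for some $f\in\operatorname{Emb}(B,C)$. In an order class an embedding of $A$ is determined by its image, so this is exactly the Ramsey property of [KPT].

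A *$G$-flow* is a nonempty compact Hausdorff space with a continuous action of $G$. A *$G$-map* is a continuous equivariant map. The group is *extremely amenable* if every flow has a fixed point. A flow is *minimal* if all its orbits are dense. By Zorn's lemma every flow has a minimal subflow. A *universal minimal flow* is a minimal flow with a $G$-map onto every minimal flow. It is unique up to isomorphism, but we do not use this.

### Statements

The main theorem is the following.

**Theorem 1** ([KPT, Theorems 4.7 and 4.8]).

(a) For a Fraïssé structure $F$, the group $\operatorname{Aut}(F)$ is extremely amenable if and only if the age of $F$ is Ramsey.

(b) The extremely amenable closed subgroups of $S_\infty$ are exactly the automorphism groups of limits of Fraïssé order classes with the Ramsey property.

For its companion, let $\mathcal K$ be a Fraïssé order class with limit $(F,x_0)$. Here $x_0$ is the order and $F$ is the rest of the structure. Put
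$$G=\operatorname{Aut}(F),\qquad H=\operatorname{Aut}(F,x_0).$$
Let $X(A)$ be the finite set of linear orders $\sigma$ on $A$ with $(A,\sigma)\in\mathcal K$.

- $\mathcal K$ is *reasonable* if restriction $X(B)\to X(A)$ is onto whenever $A\subseteq B$.
- $\mathcal K$ has the *ordering property* if for every $A$ there is $B$ such that $(A,\sigma)$ embeds in $(B,\tau)$ for all $\sigma\in X(A)$ and $\tau\in X(B)$.

Let $X\subseteq 2^{F\times F}$ be the set of linear orders $x$ on $F$ with $x|_A\in X(A)$ for all $A$. It is a metrizable $G$-flow.

**Theorem 2** ([KPT, Theorems 7.4, 7.5 and 10.8]). Let $\mathcal K$ be reasonable. Then $X=\overline{Gx_0}$, and the following hold.

(a) $X$ is minimal if and only if $\mathcal K$ has the ordering property.

(b) If $y_0$ is an $H$-fixed point of a $G$-flow $Y$, there is a $G$-map $X\to Y$ sending $x_0$ to $y_0$.

(c) If $\mathcal K$ is Ramsey, every minimal subflow of $X$ is the universal minimal flow of $G$, which is therefore metrizable.

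(d) $X$ is the universal minimal flow of $G$ if and only if $\mathcal K$ is Ramsey and has the ordering property.

## 2. Earlier proofs and what is new

The prototypes of the two theorems are due to Pestov [P], for $\operatorname{Aut}(\mathbb Q,<)$, and to Glasner and Weiss [GW], for $S_\infty$. The substantial implication of Theorem 1 is that the Ramsey property gives a fixed point in an *arbitrary* flow. Such a flow may be connected, and then it has no nonconstant continuous finite colourings. The proofs known to me deal with this in one of two ways.

1. **Approximation.** The original proof [KPT, §4] and Nguyen Van Thé's concise version [N] take continuous maps from the flow to $\mathbb R^n$. They approximate the resulting uniformly continuous functions on $G$ by finite colourings and obtain almost fixed points. A limit over all maps, tolerances and finite subsets of $G$ then gives a fixed point.

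2. **A universal zero-dimensional flow.** One constructs the greatest ambit, proves that it is universal and zero-dimensional, and works there. Bartošová [B] uses a Stone space and maximal syndetic subalgebras. Zucker [Z] uses spaces of ultrafilters, and Krupiński and Pillay [KP] use a space of types. Melleray's recent exposition [M, Ch. 7] uses Pestov's theorem that the Samuel compactification is zero-dimensional. The last step of these proofs can be very short, but it rests on that preparation.

Two recent treatments assume zero-dimensionality from the outset. Hadek [H] characterizes the Ramsey property by a Kőnig lemma for diagrams of finite sets. Krupiński, Lee and Moconja [KLM, §3.1] colour $g$ by the truth values of "$y\in gU$" for clopen sets $U$, and take a limit in the Ellis semigroup.

**What is new is a proof of this implication that needs neither reduction, and no limit or maximality argument to produce the fixed point.** We cover a fixed-point-free flow by open sets that are each disjoint from one of their translates. We then use only positive information, "$y\in gU$", and never "$y\notin gU$". For this reason an open cover can do the work of a clopen partition. The proof takes one finite subcover and applies one instance of the Ramsey property. Colouring by a cover is a familiar device in the theory of recurrence for $\mathbb Z$-actions (compare [Ka]), but I have not found this argument for Theorem 1 in the literature.

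The other arguments are shortened forms of known ones.

- The converse in Theorem 1(a) uses the space of bad colourings, as in [H].
- Theorems 1(b) and 2(a) follow [KPT].
- Theorem 2(b) keeps the closed-graph idea of [KPT]. Lemma 3 below replaces their entourages, compact-open topology, invariant metrics and nets.
- Theorem 2(d) rests on counting expansions, as in [KPT, §10]; compare [N, H]. Here one use of the pigeonhole principle replaces the passage through Ramsey degrees.

No result of these papers is used below.

## 3. Proof of Theorem 1

Let $F$ be a Fraïssé structure and $G=\operatorname{Aut}(F)$.

**Lemma 3.** In a $G$-flow, every neighbourhood $W$ of a point $y$ contains an open neighbourhood $U$ of $y$ that is $G_A$-invariant for some $A$.

*Proof.* By continuity of the action at $(1,y)$, there are $A$ and an open $V\ni y$ with $G_AV\subseteq W$. Take $U=G_AV$. ∎

Invariance persists when $A$ is enlarged. Also, if $U$ is $G_A$-invariant, then **$gU$ depends only on $g|_A$**, because $g|_A=g'|_A$ means $g^{-1}g'\in G_A$.

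### Ramsey implies extremely amenable

Suppose that the age is Ramsey and that a flow $Y$ has no fixed point. Since $Y$ is Hausdorff, every point has a neighbourhood $W$ with $W\cap gW=\emptyset$ for some $g\in G$. By Lemma 3 and compactness, there are open sets $U_i$ and elements $g_i\in G$ with
$$Y=U_1\cup\dots\cup U_k,\qquad U_i\cap g_iU_i=\emptyset,$$
where all the $U_i$ are $G_A$-invariant for a single $A$. Fix $y\in Y$ and colour $\operatorname{Emb}(A,F)$ by
$$c(g|_A)=\min\{i : y\in gU_i\}.$$
Let $B$ contain $A\cup g_1A\cup\dots\cup g_kA$. The Ramsey property and ultrahomogeneity give $h\in G$ such that $c$ has a constant value $i$ on $h\circ\operatorname{Emb}(A,B)$. In particular $c(h|_A)=c(hg_i|_A)=i$, so
$$y\in hU_i\cap hg_iU_i=h(U_i\cap g_iU_i)=\emptyset,$$
a contradiction. ∎

### Extremely amenable implies Ramsey

Suppose that the Ramsey property fails for $A\subseteq B$ and $k$. The space $[k]^{\operatorname{Emb}(A,F)}$ is a flow under $(gc)(e)=c(g^{-1}e)$; the action is continuous because each $e$ has an open stabilizer. For each $C$, let $Z_C$ be the set of colourings that are nonconstant on $f\circ\operatorname{Emb}(A,B)$ for every $f\in\operatorname{Emb}(B,C)$. These sets are closed, are nonempty by assumption, and decrease as $C$ grows. So their intersection
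$$Z=\{c : c\text{ is nonconstant on }f\circ\operatorname{Emb}(A,B)\text{ for every }f\in\operatorname{Emb}(B,F)\}$$
is nonempty. It is closed and invariant, hence a flow. Since $G$ is transitive on $\operatorname{Emb}(A,F)$, a fixed point would be a constant colouring, and $Z$ contains none. This completes (a). ∎

### Part (b)

One direction is immediate from (a). For the other, let $G\le S_\infty$ be closed and extremely amenable. It fixes a point $<$ of the flow of all linear orders on $\mathbb N$. Let $F$ be $(\mathbb N,<)$ with a relation added for each $G$-orbit on each $\mathbb N^n$. Then $G\le\operatorname{Aut}(F)$.

An isomorphism between finite substructures of $F$ preserves the orbit of a tuple listing its domain, so it extends to an element of $G$. Hence $F$ is a Fraïssé structure and $G$ is dense in $\operatorname{Aut}(F)$. Since $G$ is closed, $G=\operatorname{Aut}(F)$. The age of $F$ is a Fraïssé order class, and it is Ramsey by (a). ∎

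## 4. Proof of Theorem 2

We use the notation of Theorem 2. In particular, members of $\operatorname{Emb}(A,F)$ need not preserve the order.

For $e\in\operatorname{Emb}(A,F)$ and $x\in X$, let $e^*x\in X(A)$ be the pullback of $x$ along $e$. For $g\in G$ we have
$$(ge)^*(gx)=e^*x,\qquad (g|_A)^*x=(g^{-1}x)|_A.$$
The basic fact is that
$$He\mapsto e^*x_0\ \text{ is a bijection from the set of $H$-orbits on }\operatorname{Emb}(A,F)\text{ to }X(A).\tag{1}$$
It is onto because $\mathcal K$ is the age of $(F,x_0)$. It is one-to-one because $(F,x_0)$ is ultrahomogeneous.

Reasonableness serves only to make $F$ ultrahomogeneous. Given $A\subseteq B$ and $e\in\operatorname{Emb}(A,F)$, extend $e^*x_0$ to a member of $X(B)$. By (1), this member is $f^*x_0$ for some $f\in\operatorname{Emb}(B,F)$, and $e=hf|_A$ for some $h\in H$. Thus $e$ extends to $B$. By back-and-forth, it extends to an automorphism of $F$.

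Together with (1), this shows that every $\sigma\in X(A)$ equals $(g^{-1}x_0)|_A$ for some $g\in G$. So each basic open set $\{x\in X: x|_A=\sigma\}$ is nonempty and meets $Gx_0$. Hence $X=\overline{Gx_0}$.

### Part (a)

The flow $X$ is minimal exactly when every orbit meets every basic open set, that is, when
$$\text{for all }x\in X\text{ and all }A,\text{ the map }e\mapsto e^*x\text{ sends }\operatorname{Emb}(A,F)\text{ onto }X(A).\tag{2}$$
The ordering property, applied with $\tau=x|_B$, gives (2).

Conversely, assume (2) and fix $A$. The open sets
$$O_B=\{x\in X : (A,\sigma)\text{ embeds in }(B,x|_B)\text{ for all }\sigma\in X(A)\}$$
increase with $B$. They cover $X$, by (2) and the finiteness of $X(A)$. So $O_B=X$ for some $B$. Every $\tau\in X(B)$ has the form $x|_B$, so this $B$ witnesses the ordering property. ∎

### Part (b)

Let $\Gamma$ be the orbit closure of $(x_0,y_0)$ in $X\times Y$. Its projection to $X$ is onto, since the image is closed and contains $Gx_0$. It suffices to show that this projection is one-to-one. It is then an isomorphism of flows, and its inverse followed by the projection to $Y$ is the required map.

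Suppose that $(x,y_1),(x,y_2)\in\Gamma$ with $y_1\ne y_2$. By Lemma 3 there are disjoint $G_A$-invariant open sets $U_1\ni y_1$ and $U_2\ni y_2$, for some $A$. For $i=1,2$ choose $g_i\in G$ with
$$(g_i^{-1}x_0)|_A=x|_A,\qquad g_i^{-1}y_0\in U_i.$$
By (1), $g_2|_A=hg_1|_A$ for some $h\in H$. Then
$$y_0=hy_0\in hg_1U_1=g_2U_1.$$
But also $y_0\in g_2U_2$, contradicting $U_1\cap U_2=\emptyset$. ∎

### Part (c)

By Theorem 1, $H$ has a fixed point in every $G$-flow $Y$. So (b) gives a $G$-map $X\to Y$. If $Y$ is minimal, the restriction of this map to any subflow of $X$ is onto. ∎

### Part (d)

The "if" direction follows from (a) and (c). Conversely, let $X$ be the universal minimal flow. The ordering property holds by (a).

Suppose that the Ramsey property fails for $k$ and substructures $(A,\alpha)\subseteq(B,\beta)$ of $(F,x_0)$. Let $E$ be the set of embeddings $(A,\alpha)\to(B,\beta)$. Let $Z'$ be the set of pairs $(x,c)\in X\times[k]^{\operatorname{Emb}(A,F)}$ such that
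$$c\text{ is nonconstant on }f\circ E\text{ for every }f\in\operatorname{Emb}(B,F)\text{ with }f^*x=\beta.$$
This set is closed and $G$-invariant. It is also nonempty: take a colouring in the set $Z$ of Section 3, formed for the structure $(F,x_0)$, extend it arbitrarily to $\operatorname{Emb}(A,F)$, and pair it with $x_0$.

By universality, $X$ maps onto a minimal subflow of $Z'$. The image $(x,c)$ of $x_0$ is fixed by $H$. Since $x$ is $H$-fixed,
$$He\mapsto e^*x$$
is a well-defined map from the set of $H$-orbits on $\operatorname{Emb}(A,F)$ to $X(A)$. It is onto by (2). By (1), its domain and codomain have the same finite size, so it is one-to-one.

Use (2) to choose $f\in\operatorname{Emb}(B,F)$ with $f^*x=\beta$. Then $(fe)^*x=\alpha$ for every $e\in E$, so $f\circ E$ lies in a single $H$-orbit. Since $c$ is $H$-fixed, it is constant on $f\circ E$. This contradicts $(x,c)\in Z'$. ∎

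## 5. Remarks

**Choice.** The proof that Ramsey implies extremely amenable works in ZF, with compactness defined by open covers. One starts with the cover by *all* open sets that are invariant under some $G_A$ and disjoint from one of their translates. After passing to a finite subcover, only finitely many choices are made. The two earlier routes invoke Urysohn's lemma or the existence of ultrafilters.

**Uncountable structures.** The proof of Theorem 1(a) never uses countability. It applies to every locally finite ultrahomogeneous structure, recovering an extension proved in [B].

**Precompact expansions.** Section 4 never uses that the added relation is an order. It needs only that $F$ and its relational expansion are ultrahomogeneous and that each $X(A)$ is finite. Reading "expansion" for "order" therefore gives Nguyen Van Thé's extension of Theorem 2 to precompact Fraïssé expansions [N].
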